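\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\calT}{\mathcal T}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\Vh}{V_{h,\mathbf p}}
\newcommand{\VH}{V_{H,\mathbf q}}
\newcommand{\kPA}{\kappa(\mathbf P^{-1}\mathbf A)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\br}[1]{\langle#1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Sharp and degree-robust bounds for Schwarz preconditioners for discontinuous Galerkin approximations of Hamilton--Jacobi--Bellman equations}
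\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the condition number of two-level additive Schwarz preconditioners for the $H^2$-type discontinuous Galerkin discretization of Hamilton--Jacobi--Bellman equations. Let $H,q$ and $h,p$ be the coarse and fine mesh sizes and degrees, and let $\delta=0$ or $\delta\geq h$ be the overlap. On quasiuniform triangular and tetrahedral meshes we prove
\[
\kPA\simeq 1+\Big(\frac{H/q}{\delta+h/p^2}\Big)^3 .
\]
For $\delta>0$ the upper bound assumes $q\geq5$ in two dimensions and $q\geq9$ in three. For $\delta=0$ the lower bound assumes that the coarse and fine spaces have different traces on the subdomain interfaces. In particular, one layer of overlap removes the factor $p^6$ from the bound $1+p^6H^3/(q^3h^3)$ of Smears. The same holds if the subdomains remain nonoverlapping and vertex patch solves are added on the interfaces. The upper bounds are local, and they hold on graded meshes, with variable degrees, on nonconvex domains. The main tools are a stable degree reduction by explicit differential operators and a $C^1$ coarse approximation of optimal order in $q$.
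\end{abstract}

\section{Introduction}
The discontinuous Galerkin (DG) method of Smears and S\"uli \cite{SS13,SS14} for nondivergence form and Hamilton--Jacobi--Bellman (HJB) equations is stable in a broken $H^2$-norm. Smears \cite{S} reduced the preconditioning of its Newton systems to that of one symmetric matrix $\mathbf A$. For the two-level nonoverlapping additive Schwarz preconditioner $\mathbf P$ on a convex domain, he proved, in the quasiuniform case,
\begin{equation}\label{eq:old}
\kPA\lesssim 1+\frac{p^6H^3}{q^3h^3}.
\end{equation}
The sharpness of \eqref{eq:old} in $p$ and $q$ was observed numerically in \cite{S}, and the analysis of overlapping subdomains was left open. Here we prove the sharpness and show how to remove the dependence on $p$.

The analysis of nonoverlapping Schwarz methods for DG discretizations goes back to Feng and Karakashian \cite{FK01,FK05}. Degree-explicit bounds for second-order problems are given in \cite{AH,AHS,AHPS}. For fourth-order problems of fixed degree, overlapping methods are analysed in \cite{BW,Park}, and lower bounds for small overlap are due to Brenner \cite{Br}.

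For $H^1$-norms, vertex patch methods are known to be robust in $p$, by Pavarino \cite{Pav} on tensor-product meshes and by Sch\"oberl, Melenk, Pechstein and Zaglmayr \cite{SMPZ} on simplices. Li and Zheng \cite{LZ1} treat DG methods with variable degrees on tetrahedra. Less is known for $H^2$-norms. Ainsworth and Parker obtained a polylogarithmic bound for conforming triangles \cite{AP1}, and a uniform bound for the related problem of planar elasticity \cite{AP2}. The closest result to ours is that of Li and Zheng \cite{LZ2}, who prove $hp$-uniform vertex patch decompositions in conforming and broken norms of any Sobolev order. Beyond first order, their argument is restricted to tensor-product polynomials on orthogonal cuboids. We know of no earlier degree-robust result for the broken $H^2$-norm on simplicial meshes, and of no two-sided bound explicit in $H$, $h$, $p$, $q$ and the overlap.

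\subsection{Main results}
Theorems~\ref{thm:upper} and~\ref{thm:lower} concern three preconditioners with the same coarse space. On quasiuniform simplicial meshes, under the hypotheses stated there, they give
\begin{align*}
&\text{(a) nonoverlapping subdomains:} & \kPA&\simeq 1+p^6H^3/(q^3h^3),\\
&\text{(b) overlap $\delta\geq h$:} & \kPA&\simeq 1+H^3/(q^3\delta^3),\\
&\text{(c) as in (a), with interface patch solves:} & \kPA&\simeq 1+H^3/(q^3h^3).
\end{align*}
The upper bound for (a) holds on all the meshes allowed in \cite{S}, without convexity, and with a local constant in place of the nonlocal one obtained there. The upper bounds for (b) and (c) hold on graded conforming simplicial meshes with variable degrees, provided that $q\geq5$ in two dimensions and $q\geq9$ in three. For fixed $q$ and $H\simeq h$, they lead to GMRES convergence rates for HJB equations that are independent of both $h$ and $p$. Section~\ref{sec:limits} shows that neither the restriction on the elements nor that on $q$ can simply be dropped.

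A smooth partition of unity cannot be applied directly to a finite element function, because multiplication raises the degree. We therefore lower the degree first, as is done for $H^1$-norms in \cite{LZ1} by means of projections. Our reduction, in Lemma~\ref{lem:reduction}, uses instead the edge terms of the Wright--Fisher, or Kimura, operator. The action of this operator on polynomials is classical \cite{EW}. We show that each edge term, divided by $p^2$, is bounded in the DG norm. The second ingredient is Theorem~\ref{thm:coarse}, which approximates a discontinuous function to order $(H/q)^2$ by a coarse function on which all the penalty terms vanish.

\section{Definitions}
Let $\Om\subset\R^d$, $d\in\{2,3\}$, be a bounded polytopal domain that is locally the epigraph of a Lipschitz function. Set
\[
k=5\quad\text{if }d=2,\qquad k=9\quad\text{if }d=3.
\]
The constants $c$, $C$, and those implied by $\lesssim$ and $\simeq$, depend only on $\Om$, on the constants in the mesh conditions, on the penalty constants, and on the covering number $N_o$ of section~\ref{sec:prec}. We write $\norm{\cdot}_S$ for the $L^2(S)$-norm.

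\paragraph{Mesh conditions}
The fine mesh $\calT_h$ is a refinement of the coarse mesh $\calT_H$. Both consist of shape-regular simplices or parallelepipeds, possibly with hanging nodes. Elements $K\in\calT_h$ and $D\in\calT_H$ are open, have diameters $h_K$ and $H_D$, and carry degrees $p_K$ and $q_D$, with $1\leq q_D\leq p_K$ if $K\subset D$. In each mesh, the number of faces per element is bounded, and elements sharing a face have comparable diameters and degrees. We put
\[
\sigma_K=h_K/p_K^2,\qquad \eps_D=H_D/q_D,
\]
so that $\sigma_K\leq\eps_D$ for $K\subset D$. For a fine face $F$, let $\sigma_F=\min h_K/\max p_K^2$, both extrema being over the adjacent elements.

\paragraph{Function spaces}
The spaces $\VH\subset\Vh$ consist of the discontinuous piecewise polynomials of total or partial degree at most $q_D$ and $p_K$, respectively. These are the assumptions of \cite{S}. In the \emph{simplicial case}, both meshes are conforming and simplicial, and all degrees are total degrees. Elements sharing a vertex then have comparable diameters and degrees. For a vertex $z$ of either mesh, $\omega_z$ is its open patch and $\lambda_z$ its hat function.

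\paragraph{Mesh-dependent norms}
Let $H^s(\Om;\calT_h)$ be the broken Sobolev space. Derivatives $\nabla^j$ are taken elementwise. The jump and average on a face are $\jp{\cdot}$ and $\{\cdot\}$. On boundary faces both denote the trace, except that $\jp{\nabla v}$ denotes the tangential gradient $\nabla_{\mathrm T}v$. Each $v\in H^2(\Om;\calT_h)$ defines a measure on $\overline\Om$ by
\[
E_v(S)=\norm{\nabla^2v}_S^2+\sum_F\Big(\sigma_F^{-1}\norm{\jp{\nabla v}}_{F\cap S}^2+\sigma_F^{-3}\norm{\jp{v}}_{F\cap S}^2\Big),
\]
where the sum is over all fine faces. The DG norm is $\tn{v}=E_v(\overline\Om)^{1/2}$. If at most $M$ of the functions $v_i$ are nonzero on any element, then
\begin{equation}\label{eq:overlap}
\tn{\textstyle\sum_i v_i}^2\leq 2M\sum_i\tn{v_i}^2 .
\end{equation}
For $r>0$ we use the pointwise quantity and the scaled norm
\[
\br{u}_r=|u|+r|\nabla u|+r^2|\nabla^2u|,\qquad \norm{u}_{r,S}=r^{-2}\norm{\br{u}_r}_S .
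\]
Note that $\br{uw}_r\lesssim\br{u}_r\br{w}_r$. We also use the standard trace and inverse inequalities
\begin{align}
s\norm{u}_{\partial K}^2&\lesssim\norm{u}_K^2+s^2\norm{\nabla u}_K^2, && u\in H^1(K),\ 0<s\leq h_K,\label{eq:trace}\\
\sigma_K^2\norm{\nabla u}_K^2+\sigma_K\norm{u}_{\partial K}^2&\lesssim\norm{u}_K^2, && u\in\Vh.\label{eq:inverse}
\end{align}

\section{HJB equations}\label{sec:hjb}
The matrix $\mathbf A$ represents the symmetric form
\[
a_h(u,v)=(\nabla^2u,\nabla^2v)_\Om+\sum_F\Big(\frac{c_\mu}{\sigma_F}(\jp{\nabla u},\jp{\nabla v})_F+\frac{c_\eta}{\sigma_F^3}(\jp u,\jp v)_F\Big)+b_h(u,v)+b_h(v,u)
\]
on $\Vh$, where
\[
b_h(u,v)=\sum_{F\not\subset\partial\Om}(\Delta_{\mathrm T}\{u\},\jp{\nabla v\cdot n_F})_F-\sum_F(\nabla_{\mathrm T}\{\nabla u\cdot n_F\},\jp{\nabla_{\mathrm T}v})_F .
\]
We fix sufficiently large penalty constants $c_\mu,c_\eta$. By \eqref{eq:inverse} and Young's inequality,
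\begin{equation}\label{eq:equiv}
a_h(v,v)\simeq\tn{v}^2\qquad\forall\,v\in\Vh .
\end{equation}
Our condition number bounds use only symmetry and \eqref{eq:equiv}.

Suppose that $\Om$ is convex, and consider the problem $\sup_\alpha[a^\alpha:\nabla^2u-f^\alpha]=0$ in $\Om$, $u=0$ on $\partial\Om$, under the continuity, ellipticity and Cordes assumptions of \cite[\S3]{S}. The semismooth Newton method for the scheme of \cite{SS14} produces nonsymmetric linear systems. By \cite[\S3]{S}, for any symmetric positive definite $\mathbf P$, the residuals of right-preconditioned GMRES in the $\mathbf P^{-1}$-inner product satisfy
\begin{equation}\label{eq:gmres}
\norm{\mathbf r_m}_{\mathbf P^{-1}}\leq\big(1-\gamma_0\,\kPA^{-2}\big)^{m/2}\norm{\mathbf r_0}_{\mathbf P^{-1}},
\end{equation}
where $\gamma_0>0$ is independent of the mesh size, the degrees and the Newton step.

\section{Domain decomposition preconditioners}\label{sec:prec}
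Partition $\Om$ into nonoverlapping subdomains $\Om_1,\dots,\Om_N$, each a union of coarse elements. The interface is $\Gamma=\bigcup_{i\neq j}\partial\Om_i\cap\partial\Om_j$. We consider three families of regions $\calO_i$, $i\geq1$, each with a parameter $\delta$ and local widths $\delta_K$.
\begin{itemize}
\item[(a)] The regions are the $\Om_i$. Here $\delta=0$ and $\delta_K=h_K/p_K^2$.
\item[(b)] For $0<\delta\leq\diam\Om$, the region $\calO_i$ is the union of the fine elements $K$ with $\dist(K,\Om_i)<\delta$. Here $\delta_K=\delta+h_K$.
\item[(c)] The regions are the $\Om_i$ and the fine vertex patches $\omega_z$ with $z\in\Gamma$. Here $\delta=0$ and $\delta_K=h_K$.
\end{itemize}
Let $N_o$ be the largest number of regions containing one fine element. Thus $N_o=1$ in (a) and $N_o\leq d+2$ in the simplicial case of (c).

Let $V_0=\VH$, and let $V_i$ consist of the functions in $\Vh$ that vanish outside $\calO_i$. With $\mathbf I_i$ the matrix of the inclusion $V_i\subset\Vh$, define
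\[
\mathbf P^{-1}=\sum_{i\geq0}\mathbf I_i(\mathbf I_i^\top\mathbf A\mathbf I_i)^{-1}\mathbf I_i^\top .
\]
Case (a) is the preconditioner of \cite{S}. The quadratic form of $\mathbf P$ at $v$ is the minimum of $\sum_ia_h(v_i,v_i)$ over all decompositions $v=\sum_{i\geq0}v_i$ with $v_i\in V_i$ \cite[Chapter~2]{TW}. By \eqref{eq:overlap} and \eqref{eq:equiv}, the largest eigenvalue of $\mathbf P^{-1}\mathbf A$ lies in $[1,C]$. Hence
\begin{equation}\label{eq:kappa}
\kPA\simeq\max_{0\neq v\in\Vh}\ \min_{v=\sum v_i}\ \frac{\sum_{i\geq0}\tn{v_i}^2}{\tn{v}^2}.
\end{equation}

\begin{theorem}\label{thm:upper}
Let
\[
c_\star=1+\max_{D\in\calT_H}\ \max_{\substack{K\subset D\\ \dist(K,\partial D)\leq\delta}}\Big(\frac{H_D}{q_D\,\delta_K}\Big)^3 .
\]
Then $\kPA\lesssim c_\star$ for preconditioner {\upshape(a)}. In the simplicial case, if $q_D\geq k$ for all $D$, the same bound holds for {\upshape(b)} and {\upshape(c)}.
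\end{theorem}

\begin{theorem}\label{thm:lower}
In the simplicial case, let $h_K\simeq h$, $H_D\simeq H$, $p_K=p$, $q_D=q\geq1$ and $N\geq2$. For preconditioner {\upshape(a)}, assume also that $p>q$ or that some coarse face in $\Gamma$ is subdivided in $\calT_h$. Then $\kPA\gtrsim c_\star$ for each of {\upshape(a)}, {\upshape(b)} and {\upshape(c)}.
\end{theorem}

Some assumption is needed for (a) in Theorem~\ref{thm:lower}, since $\kPA\simeq1$ if $\VH=\Vh$.

\begin{remark}
The general bound in \cite[\S4]{S} contains the term
\[
\max_D\Big[\frac{q_D}{H_D}\max_{K\subset D}\frac{p_K^6}{h_K^3}\Big]\ \max_D\frac{H_D^4}{q_D^4},
\]
which is at least $c_\star-1$ in case (a). For fixed degrees and $h_K\simeq H_D$, this term has order $(\max H_D/\min H_D)^4$, whereas $c_\star\simeq1$. The bound of \cite{S} also has a factor counting the neighbours of a subdomain, which Theorem~\ref{thm:upper} removes.
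\end{remark}

Theorem~\ref{thm:upper} and \eqref{eq:gmres} have the following immediate consequence.

\begin{corollary}
In the simplicial case, let $q_D\geq k$ and $H_D/q_D\lesssim\delta+h_K$ whenever $K\subset D$. Then {\upshape(b)} and {\upshape(c)} satisfy $\kPA\lesssim1$. For the HJB problem of section~\ref{sec:hjb}, the contraction factor in \eqref{eq:gmres} is then bounded away from $1$, uniformly in the mesh sizes, the degrees, the number of subdomains and the Newton step.
\end{corollary}

For example, (c) with $\calT_H=\calT_h$, $q_D=k$ and one element per subdomain is an $hp$-uniform vertex patch method. Theorem~\ref{thm:upper} is proved in sections~\ref{sec:approx} and~\ref{sec:stable}, and Theorem~\ref{thm:lower} in section~\ref{sec:sharp}.

\section{Approximation of discontinuous functions}\label{sec:approx}
The approximation in \cite{S} is obtained from a global Poisson problem, which is the source of the convexity assumption and of the nonlocal constant. Our construction is local. Patchwise approximations are glued by a partition of unity, as in the $hp$-Cl\'ement operators of Melenk \cite{Mel}; see \cite{SZ} for a $C^1$ version of those operators. The additional difficulties here are the discontinuity of the data and the Dirichlet condition at corners and edges of $\Om$.

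\subsection{Trace and Poincar\'e inequalities}
A \emph{cell} $U$ is a coarse element or, in the simplicial case, a coarse vertex patch $\omega_z$. For an element, put $\calG_U=\emptyset$. For a patch, let $\calG_U$ be the set of coarse faces in $\partial\Om$ that contain $z$. Let
\[
H_U=\diam U,\qquad q_U=\min_{D\subset U}q_D,\qquad \eps_U=H_U/q_U .
\]
Then $\sigma_K\leq\eps_U\simeq\eps_D$ for $K\subset D\subset U$.

Every cell is star-shaped with respect to a ball $B(x_0,cH_U)$. For a boundary patch, take a unit vector $e$ whose inner product with the inward normals of the faces in $\calG_U$ is bounded below. Such a vector exists by the Lipschitz property. For small $c'$ and $c$, the ball $B(z+c'H_Ue,cH_U)$ then lies on the inner side of every face of $\partial U$, which proves the claim.

For $y\in\overline U$ and $0<r\leq3H_U$, there is an open set $W(y,r)$, star-shaped with respect to a ball of radius $\simeq r$, such that
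\[
U\cap B(y,r)\subset W(y,r)\subset U\cap B(y,Cr).
\]
Indeed, let $t=2r/(cH_U)$. If $t\leq1$, take the union over $x\in U\cap B(y,r)$ of the convex hulls of $\{x\}\cup B(y+t(x_0-y),r)$. Otherwise take $U$. It follows that $U\cap B(y,r)$ contains a ball of radius $\gtrsim r$, and that any $x,y\in\overline U$ are joined in $\overline U$ by a path of length $\lesssim|x-y|$.

For open $S\subset\Om$, write $M_u(S)=\norm{\nabla u}_S^2+\sum_F\sigma_F^{-1}\norm{\jp u}_{F\cap S}^2$. The first lemma is a variant of the trace inequality of \cite{FK01}.

\begin{lemma}\label{lem:trace}
Let $U_t=x_0+t(U-x_0)$ with $\frac12\leq t\leq1$, and let $\eps_U\leq r\leq H_U$. For $u\in H^1(\Om;\calT_h)$, the trace from inside $U_t$ satisfies
\[
\norm{u}_{\partial U_t}^2\lesssim r^{-1}\norm{u}_U^2+rM_u(U).
\]
\end{lemma}
\begin{proof}
The elementwise divergence theorem for $u^2(x-x_0)/H_U$ on $U_t$ gives
\[
\norm{u}_{\partial U_t}^2\lesssim H_U^{-1}\norm{u}_U^2+\norm{u}_U\norm{\nabla u}_U+\sum_F\norm{\jp u}_{F\cap U}\norm{\{u\}}_{F\cap U}.
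\]
By \eqref{eq:trace}, $\sum_F\sigma_F\norm{\{u\}}_{F\cap U}^2\lesssim\norm{u}_U^2+r^2\norm{\nabla u}_U^2$. Now apply Young's inequality.
\end{proof}

\begin{lemma}\label{lem:poincare}
Let $v\in H^2(\Om;\calT_h)$, $y\in\overline U$ and $\eps_U\leq r\leq H_U$. There is an affine function $L_{y,r}$ that vanishes on every $G\in\calG_U$ with $\dist(y,G)\leq r$ and satisfies
\[
\norm{v-L_{y,r}}_{r,U\cap B(y,r)}^2\lesssim E_v\big(\overline U\cap B(y,Cr)\big).
\]
\end{lemma}
\begin{proof}
Denote the right-hand side by $E$, and let $W=W(y,3r)$. Let $u$ be piecewise $H^1$ with mean zero on $W$. By Bogovskii's theorem for star-shaped domains \cite[\S III.3]{Gal}, $u=\operatorname{div}\psi$ for some $\psi\in H^1_0(W)^d$ with $r^{-1}\norm{\psi}_W+\norm{\nabla\psi}_W\lesssim\norm{u}_W$. Extend $\psi$ by zero. By \eqref{eq:trace}, $\sum_F\sigma_F\norm{\psi}_F^2\lesssim r^2\norm{u}_W^2$. Integrating $(u,\operatorname{div}\psi)_W$ by parts therefore gives
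\[
\norm{u}_W^2\lesssim r^2M_u(W).
\]
Choose an affine $L$ such that $v-L$ and $\nabla(v-L)$ have mean zero on $W$. Apply the last inequality first to the components of $\nabla(v-L)$ and then to $v-L$. Since $\sigma_F\leq r$, we obtain
\[
M_{v-L}(W)\lesssim r^2E,\qquad \norm{v-L}_{r,W}^2\lesssim E .
\]
If no face of $\calG_U$ is within distance $r$ of $y$, take $L_{y,r}=L$.

Otherwise, apply Lemma~\ref{lem:trace} to $\phi(v-L)$, where $\phi$ is a standard cutoff equal to $1$ on $B(y,2r)$ and supported in $B(y,3r)$. Together with the boundary penalty on $v$, this yields $\norm{L}_{G\cap B(y,2r)}^2\lesssim r^3E$ for all $G\in\calG_U$. If $\dist(y,G)\leq r$, then $G\cap B(y,2r)$ contains a $(d-1)$-dimensional ball of radius $\gtrsim r$. Hence, with $\ell_G$ the signed distance to the plane of $G$, there is a number $c_G$ such that
\[
|L-c_G\ell_G|^2\lesssim r^{4-d}E\quad\text{on }B(y,2r).
\]
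If all such faces are coplanar, take $L_{y,r}=c_G\ell_G$. Suppose instead that two of them, $G$ and $G'$, are not. Their planes meet at an angle bounded below, because $\partial\Om$ lies in finitely many planes. Thus $\norm{\ell_G}_{G'\cap B(y,2r)}^2\gtrsim r^{d+1}$, so $c_G^2r^2\lesssim r^{4-d}E$, and we take $L_{y,r}=0$.
\end{proof}

\subsection{Cutoff functions of class $C^1$}
On a conforming simplicial mesh, consider the $C^1$ element of degree $k$: the Argyris triangle \cite{Cia} or the \v Zen\'\i\v sek tetrahedron \cite{Zen}. Its degrees of freedom are attached to subsimplices. Those attached to a face and its subsimplices determine the value and gradient on the face, and their tangential components determine the value.

Assign every subsimplex to one of its vertices. For affine $L$, let $I_zL$ have the degrees of freedom of $L$ on the subsimplices assigned to $z$, and zero degrees of freedom elsewhere. The preceding facts and scaling give the following properties.
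\begin{itemize}
\item[(i)] $I_zL\in C^1(\overline\Om)$ vanishes outside $\overline\omega_z$, and vanishes with its gradient on every face not containing $z$.
\item[(ii)] $\sum_zI_zL=L$, and $I_zL$ vanishes on any face on which $L$ vanishes.
\item[(iii)] $\br{I_zL}_{\diam\omega_z}\lesssim\norm{L}_{L^\infty(\omega_z)}$.
\end{itemize}
In particular, the functions $\theta_z=I_z1$ form a $C^1$ partition of unity of degree $k$. In this section they refer to the coarse mesh.

\begin{lemma}\label{lem:separate}
Let $U$ be a coarse vertex patch, $G\in\calG_U$, $y\in\overline U$ and $\rho=\dist(y,G)>0$. There is a function $\beta\in C^1(\overline U)$, of degree at most $4k$ on each coarse element, such that $\beta(y)=1$, $\beta=0$ on $G$, and
\[
\br{\beta}_\rho(x)\lesssim(1+|x-y|/\rho)^{4k}\qquad\text{in }U .
\]
\end{lemma}
\begin{proof}
Let $y\in\overline D$ with $D\subset U$. We select distinct vertices $z_0,z_1,\dots$ of $D$. Suppose that $z_0,\dots,z_{s-1}\in G$ have been selected, where $s\geq0$. Since $y\notin G$, we may define
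\[
t_s=\Big(1-\sum_{i<s}\lambda_{z_i}(y)\Big)^{-1},\qquad A_sx=t_s\Big(x-\sum_{i<s}\lambda_{z_i}(y)z_i\Big).
\]
For $s\geq1$, the point $y$ is within $H_D/t_s$ of the convex hull of $z_0,\dots,z_{s-1}$. Hence $t_s\leq H_U/\rho$ for all $s\geq0$. The point $A_sy$ lies in $\overline D$, and its barycentric coordinates at $z_0,\dots,z_{s-1}$ vanish. Choose a vertex $z_s$ of $D$ with $|\theta_{z_s}(A_sy)|\geq1/(d+1)$. By (i), it is a new vertex. Stop at the first index $m\leq d$ with $z_m\notin G$.

On each coarse element $D'\subset U$, set
\[
\beta(x)=\prod_{s=0}^m\frac{\theta_{z_s}^{D'}(A_sx)}{\theta_{z_s}(A_sy)},
\]
where $\theta_{z_s}^{D'}$ is the polynomial that equals $\theta_{z_s}$ on $D'$. The growth bound follows from (iii) and $|A_sx-A_sy|\leq H_U|x-y|/\rho$.

Let $G'$ be a face of $D'$. The map $A_s$ preserves every plane containing $z_0,\dots,z_{s-1}$. If $G'$ contains all of $z_0,\dots,z_m$, each factor is therefore $C^1$ across $G'$. Otherwise, let $s$ be the first index with $z_s\notin G'$. By (i), the factor with index $s$ vanishes with its gradient on $G'$, from either side. Hence $\beta$ is $C^1$ and vanishes on $G$. Evaluation on $D$ gives $\beta(y)=1$.
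\end{proof}

\subsection{Approximation by coarse functions}
\begin{lemma}\label{lem:jackson}
For every cell $U$ and $v\in H^2(\Om;\calT_h)$, there is a function $g\in C^1(\overline U)$, of total degree at most $\max(1,q_U/2)$ on each coarse element, that vanishes on the faces in $\calG_U$ and satisfies
\[
\norm{v-g}_{\eps_U,U}^2\lesssim E_v(\overline U).
\]
\end{lemma}
\begin{proof}
If $q_U$ is bounded by a constant, take $g=L_{y,H_U}$ for any $y\in U$. So assume that $q_U$ is large. Write $\eps=\eps_U$, let $Y$ be a maximal $\eps$-separated subset of $\overline U$, and put
\[
\varrho_y(x)=1+|x-y|/\eps,\qquad e_y^2=\int_{\overline U}\varrho_y^{-4}\,\mathrm dE_v\qquad(y\in Y).
\]
Since $d\leq3$, we have $\sum_y\varrho_y^{-4}\lesssim1$, and thus $\sum_ye_y^2\lesssim E_v(\overline U)$.

\emph{Step 1: local approximations.} We construct $g_y\in C^1(\overline U)$, of bounded degree and vanishing on the faces in $\calG_U$, such that for a fixed exponent $\nu$,
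\begin{equation}\label{eq:gy}
\eps^{-2}\norm{\varrho_y^{-\nu}\br{v-g_y}_\eps}_U\lesssim e_y .
\end{equation}
For $r=s\eps\in[\eps,H_U]$, Lemma~\ref{lem:poincare} gives $\norm{v-L_{y,r}}_{\eps,U\cap B(y,r)}\lesssim s^4e_y$. Comparing $L_{y,r}$ and $L_{y,\eps}$ on a ball of radius $\gtrsim\eps$ in $U\cap B(y,\eps)$, we find
\begin{equation}\label{eq:LL}
\br{L_{y,r}-L_{y,\eps}}_\eps\lesssim\eps^{2-d/2}s^4e_y\,\varrho_y .
\end{equation}
Consequently $\norm{v-L_{y,\eps}}_{\eps,U\cap B(y,r)}\lesssim s^7e_y$. Summation over dyadic shells shows that $L_{y,\eps}$ satisfies \eqref{eq:gy} for $\nu\geq8$. It remains to correct its boundary values.

Let $G_1,\dots,G_m$ be the faces of $\calG_U$ at distance greater than $\eps$ from $y$, ordered by their distances $\rho_1\leq\dots\leq\rho_m$. Their number is bounded. Put $\rho_0=\eps$ and $L_j=L_{y,\rho_j}$. Let $\beta_i$ be given by Lemma~\ref{lem:separate} for $G_i$, and set
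\[
\zeta_i=1-(1-\beta_i)^4,\qquad g_y=L_m+\sum_{j=1}^m(L_{j-1}-L_j)\prod_{i=j}^m\zeta_i .
\]
On $G_i$, the terms with $j\leq i$ vanish because $\zeta_i=0$, and the others vanish because $L_i=\dots=L_m=0$. On the remaining faces of $\calG_U$, every $L_j$ vanishes.

Integrating $\nabla\beta_i$ along a short path from $y$ gives $\br{1-\beta_i}_\eps\lesssim(\eps/\rho_i)\varrho_y^{4k+1}$. Hence $\br{1-\prod_{i\geq j}\zeta_i}_\eps\lesssim(\eps/\rho_j)^4\varrho_y^C$. This cancels the factor $s^4$ of \eqref{eq:LL} in
\[
L_0-g_y=\sum_{j=1}^m(L_{j-1}-L_j)\Big(1-\prod_{i=j}^m\zeta_i\Big),
\]
so $\br{L_0-g_y}_\eps\lesssim\eps^{2-d/2}e_y\varrho_y^C$. Thus \eqref{eq:gy} holds once $\nu$ is large enough.

\emph{Step 2: a polynomial partition of unity.} Translate and scale so that $0\in U$ and $H_U=\frac12$. Fix an integer $l$ with $2l\geq\nu+4$, and let $n=\lfloor q_U/(4dl)\rfloor\simeq1/\eps$. The Jackson kernel $J(s)=c_n(\sin(ns/2)/\sin(s/2))^{2l}$, normalized by $\int_{-\pi}^\pi J=1$, is an even trigonometric polynomial of degree at most $ln$, with $c_n\simeq n^{1-2l}$ \cite{DL}. It satisfies $|J^{(j)}(s)|\lesssim n^{1+j}(1+n|s|)^{-2l}$ for $|s|\leq\pi$ and $j\leq2$.

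Partition $[0,\pi]^d$ into measurable sets $Q_y$ such that, for $t\in Q_y$, the point $y$ is a nearest point of $Y$ to $\cos t=(\cos t_i)_i$. Define
\[
\phi_y(x)=\int_{Q_y}\prod_{i=1}^d\big[J(\arccos x_i-t_i)+J(\arccos x_i+t_i)\big]\,\mathrm dt .
\]
These are polynomials of total degree at most $q_U/4$, and their sum is $1$. For $x\in U$ and $t\in Q_y$, we have $|x-y|\leq2|x-\cos t|+\eps$. Also, the distance from $\arccos x_i\pm t_i$ to $2\pi\mathbb Z$ is at least $|x_i-\cos t_i|$, and $\arccos$ is smooth on $[-\frac12,\frac12]$. Using two powers of the decay of each factor for the integration, we obtain $\br{\phi_y}_\eps\lesssim\varrho_y^{-\nu-2}$ in $U$.

\emph{Step 3.} Let $g=\sum_y\phi_yg_y$. Its degree is at most $q_U/2$ when $q_U$ is large. Since $v-g=\sum_y\phi_y(v-g_y)$,
\[
\br{v-g}_\eps^2\lesssim\Big(\sum_y\varrho_y^{-4}\Big)\sum_y\varrho_y^{-2\nu}\br{v-g_y}_\eps^2 .
\]
Integration and \eqref{eq:gy} complete the proof.
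\end{proof}

\begin{theorem}\label{thm:coarse}
For every $v\in H^2(\Om;\calT_h)$ there is a $v_H\in\VH$ such that
\begin{equation}\label{eq:coarse}
\sum_{D\in\calT_H}\norm{v-v_H}_{\eps_D,D}^2\lesssim\tn{v}^2 .
\end{equation}
In the simplicial case with all $q_D\geq k$, one can choose $v_H\in C^1(\overline\Om)\cap H^1_0(\Om)$, and then $\tn{v_H}\lesssim\tn{v}$.
\end{theorem}
\begin{proof}
The first assertion is Lemma~\ref{lem:jackson} on each coarse element.

For the second, let $L_z=L_{z,H_U}$ be given by Lemma~\ref{lem:poincare} for $U=\omega_z$, and set $v^0=\sum_zI_zL_z$ and $u=v-v^0$. By (i) and (ii), $v^0\in C^1(\overline\Om)\cap H^1_0(\Om)$. On an element $D$ with vertex $a$, we have $v^0-L_a=\sum_zI_z(L_z-L_a)$. Hence (iii) and Lemma~\ref{lem:poincare} give
\begin{equation}\label{eq:v0}
\sum_D\norm{u}_{H_D,D}^2\lesssim\sum_zE_v(\overline\omega_z)\lesssim\tn{v}^2 .
\end{equation}
As $u$ and $v$ have the same jumps, $\tn{u}\lesssim\tn{v}$.

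If $q_{\omega_z}\geq2k$, let $g_z$ be the approximation of $u$ on $\omega_z$ from Lemma~\ref{lem:jackson}. Otherwise let $g_z=0$; in this case $\eps_{\omega_z}\simeq H_{\omega_z}$, so that \eqref{eq:v0} applies. Thus $\sum_z\norm{u-g_z}_{\eps_{\omega_z},\omega_z}^2\lesssim\tn{v}^2$. The function $v_H=v^0+\sum_z\theta_zg_z$ belongs to $\VH\cap C^1(\overline\Om)\cap H^1_0(\Om)$. The identity $v-v_H=\sum_z\theta_z(u-g_z)$ yields \eqref{eq:coarse}. Finally, $\tn{v_H}=\norm{\nabla^2v_H}_\Om\lesssim\tn{v}$.
\end{proof}

\section{Stable decomposition property}\label{sec:stable}
\subsection{Degree reduction}
We work in the simplicial case. For a fine edge $e$ with endpoints $a,b$, let $\omega_e$ be the patch of elements containing $e$. Define elementwise
\[
\calL_ev=\lambda_a\lambda_b\,\partial_e^2v,\qquad \partial_e=(b-a)\cdot\nabla .
\]
The function $\calL_ev$ is supported in $\overline\omega_e$, and on every element its degree is at most that of $v$. Let $h_e=|b-a|$ and $p_e=\max_{K\subset\omega_e}p_K$.

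\begin{lemma}\label{lem:edge}
Every $v\in\Vh$ satisfies
\[
\tn{\calL_ev}^2\lesssim p_e^4\,E_v(\overline\omega_e),\qquad \norm{\calL_ev}_K\lesssim h_K^2\norm{\nabla^2v}_K .
\]
\end{lemma}
\begin{proof}
The second bound is immediate. For the first, let $S$ be an element or a face containing $e$. On each chord of $S$ parallel to $e$, parametrized affinely by $t\in[-1,1]$, the operator acts as
\[
w\mapsto(1-t^2)w''=((1-t^2)w')'+2tw' .
\]
On polynomials of degree $n\geq1$, the Legendre operator has $L^2$-norm $n(n+1)$, and differentiation has $L^2$-norm $\lesssim n^2$. Integration over the chords gives
\begin{equation}\label{eq:bernstein}
\norm{\calL_ew}_S\lesssim n^2\norm{w}_S\qquad\text{if }\deg w\leq n .
\end{equation}
For $K\subset\omega_e$, the product rule, \eqref{eq:bernstein} and \eqref{eq:inverse} yield
\[
\norm{\nabla^2\calL_ev}_K\lesssim\norm{\calL_e\nabla^2v}_K+h_e\norm{\nabla^3v}_K+\norm{\nabla^2v}_K\lesssim p_e^2\norm{\nabla^2v}_K .
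\]

Now let $F$ be a face of an element of $\omega_e$. If $e\subset F$, then $\partial_e$ is tangential to $F$. If not, then $\lambda_a\lambda_b=0$ on $F$, and we read $\calL_e$ as zero on $F$. In both cases,
\[
\jp{\calL_ev}=\calL_e\jp{v},\qquad \jp{\nabla\calL_ev}=\calL_e\jp{\nabla v}+\jp{\partial_e^2v\,\nabla(\lambda_a\lambda_b)},
\]
with tangential gradients on boundary faces. The terms $\calL_e\jp v$ and $\calL_e\jp{\nabla v}$ are controlled by \eqref{eq:bernstein} on $F$. By \eqref{eq:inverse}, the contribution of each adjacent $K\subset\omega_e$ to the last term satisfies
\[
\sigma_F^{-1}\norm{\partial_e^2v\,\nabla(\lambda_a\lambda_b)}_F^2\lesssim\sigma_K^{-2}h_K^2\norm{\nabla^2v}_K^2=p_K^4\norm{\nabla^2v}_K^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reduction}
Every $u\in\Vh$ can be written as $u=w+\sum_eu_e$, where $u_e\in\Vh$ is supported in $\overline\omega_e$, where $\deg w|_K\leq p_K-k-1$ whenever $p_K\geq k+2$, and where
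\begin{equation}\label{eq:reduction}
\tn{w}^2+\sum_e\tn{u_e}^2+\sum_K\norm{u-w}_{h_K,K}^2\lesssim\tn{u}^2 .
\end{equation}
\end{lemma}
\begin{proof}
On a simplex $K$, the barycentric coordinates satisfy
\[
\sum_{e=[a,b]\subset\overline K}\lambda_a\lambda_b\,(b-a)\otimes(b-a)=\sum_a\lambda_a\,a\otimes a-x\otimes x .
\]
Contract this identity with the Hessian of a polynomial. The first term on the right lowers the degree. The second multiplies a homogeneous polynomial of degree $n$ by $-n(n-1)$. Therefore, for $n\geq2$,
\begin{equation}\label{eq:lowering}
\deg f\leq n\quad\Longrightarrow\quad\deg\Big(f+\frac1{n(n-1)}\sum_{e\subset\overline K}\calL_ef\Big)\leq n-1\quad\text{on }K .
\end{equation}

Divide the elements with $p_K\geq k+2$ into a bounded number of classes, so that no two elements of a class share an edge. Start with $w=u$. For $j=0,\dots,k$, and for each class $\mathcal C$ in turn, make the update
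\[
w\ \leftarrow\ w+\sum_{K\in\mathcal C}\frac1{(p_K-j)(p_K-j-1)}\sum_{e\subset\overline K}\calL_ew .
\]
No update raises the degree on any element. On $K\in\mathcal C$, only the edges of $K$ contribute, each exactly once. So \eqref{eq:lowering} lowers the degree bound there from $p_K-j$ to $p_K-j-1$.

The coefficient of $\calL_ew$ is $\lesssim p_e^{-2}$. By Lemma~\ref{lem:edge}, the squared DG norms of the edge increments in one update have sum $\lesssim\tn{w}^2$. So do their squared $L^2$-norms weighted by $h_e^{-4}$. By \eqref{eq:overlap}, each update increases $\tn{w}$ by at most a constant factor, and the number of updates is bounded. Let $-u_e$ be the sum of the increments belonging to $e$. Then \eqref{eq:reduction} follows, the first derivatives being controlled by $\norm{\nabla f}_K\lesssim h_K^{-1}\norm{f}_K+h_K\norm{\nabla^2f}_K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
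We use \eqref{eq:kappa}. Given $v\in\Vh$, let $v_0=v_H$ be given by Theorem~\ref{thm:coarse}, with the $C^1$ choice in cases (b) and (c). Put $u=v-v_0$ and $\calE_D=\norm{u}_{\eps_D,D}^2+E_v(D)$. Then $\sum_D\calE_D\lesssim\tn{v}^2$. Inside $D$, the jumps of $u$ are those of $v$. Lemma~\ref{lem:trace} with $r=\eps_D$, applied to $u$ and $\nabla u$, gives
\begin{equation}\label{eq:bd}
\norm{\nabla^ju}_{\partial D_t}^2\lesssim\eps_D^{3-2j}\calE_D,\qquad j\in\{0,1\},\quad \tfrac12\leq t\leq1 .
\end{equation}

\paragraph{Case (a)}
By \eqref{eq:bd} with $t=1$, we have $\tn{u1_D}^2\lesssim c_\star\calE_D$. Set $v_i=u1_{\Om_i}$. Then \eqref{eq:overlap} gives
\[
\tn{u}^2+\sum_{i\geq1}\tn{v_i}^2\leq4\sum_D\tn{u1_D}^2\lesssim c_\star\tn{v}^2 .
\]
Since $\tn{v_0}\leq\tn{v}+\tn{u}$, this proves the theorem in case (a).

\paragraph{Partitions of unity for (b) and (c)}
Call $K\subset D$ a \emph{layer element} if $\dist(K,\partial D)\leq\delta$. We construct $\Theta_i\in C^1(\overline\Om)$, of degree at most $k+1$ on each fine element and vanishing outside $\calO_i$, such that
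\begin{equation}\label{eq:pu}
\sum_i\Theta_i=1,\qquad \br{\Theta_i}_{\delta_K}\lesssim1\ \text{ on }K,\qquad \nabla\Theta_i=0\ \text{ off the layer elements}.
\end{equation}
Now $\theta_z$ refers to the fine mesh. In case (c), take $\theta_z$ for each $z\in\Gamma$, and $\sum_{z\in\overline\Om_i\setminus\Gamma}\theta_z$ for each subdomain.

In case (b), let $\varphi$ be the standard mollifier of radius $\delta/2$, and let $\chi_i=(\varphi*1_{\Om_i})/(\varphi*1_\Om)$. Since $\Om$ is Lipschitz, $\br{\chi_i}_\delta\lesssim1$ on $\overline\Om$. Let $\tau_z\chi_i$ be the Taylor polynomial of $\chi_i$ at $z$, of order one if $\diam\omega_z\leq\delta$ and of order zero otherwise. Set $\Theta_i=\sum_z\theta_z\tau_z\chi_i$. Only the derivative bound in \eqref{eq:pu} needs checking. If order one is used at all vertices of $K$, and $a$ is one of them, then $|\Theta_i-\tau_a\chi_i|\lesssim h_K^2/\delta^2$ on $K$. Otherwise $\delta_K\simeq h_K$ and $|\Theta_i|\lesssim1$. In both cases the bound follows from inverse inequalities of fixed degree.

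\paragraph{The decomposition for (b) and (c)}
Here $\tn{v_0}+\tn{u}\lesssim\tn{v}$. Write $u=w+\sum_eu_e$ as in Lemma~\ref{lem:reduction}. Every edge patch $\omega_e$ lies in some region $\calO_{i(e)}$. With $\Pi$ the $L^2$-projection onto $\Vh$, set
\[
v_i=\Pi(\Theta_iw)+\sum_{i(e)=i}u_e\in V_i .
\]
Then $v=\sum_{i\geq0}v_i$. The edge terms are controlled by \eqref{eq:overlap} and \eqref{eq:reduction}.

The remainder $\Theta_iw-\Pi(\Theta_iw)$ vanishes on $K$ if $p_K\geq k+2$. On any other element it has bounded degree and $L^2$-norm $\lesssim h_K^2\norm{\nabla^2(\Theta_iw)}_K$, and the faces of such an element satisfy $\sigma_F\simeq h_K$. Hence $\tn{\Pi(\Theta_iw)}\lesssim\tn{\Theta_iw}$.

Because $\Theta_i$ is $C^1$, we have $\jp{\Theta_iw}=\Theta_i\jp w$ and $|\jp{\nabla(\Theta_iw)}|\lesssim|\jp{\nabla w}|+\sigma_F^{-1}|\jp w|$. By \eqref{eq:pu}, then by \eqref{eq:reduction} and $h_K\leq\delta_K$,
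\begin{equation}\label{eq:layer}
\begin{aligned}
\sum_i\tn{\Theta_iw}^2&\lesssim\tn{w}^2+\sum_{K\text{ layer}}\ \sum_{j=0}^1\delta_K^{2j-4}\norm{\nabla^jw}_K^2\\
&\lesssim\tn{v}^2+\sum_{K\text{ layer}}\ \sum_{j=0}^1\delta_K^{2j-4}\norm{\nabla^ju}_K^2 .
\end{aligned}
\end{equation}
We finish with a strip estimate of the kind used by Dryja and Widlund \cite{DW}. Let $S_D(s)=\{x\in D:\dist(x,\partial D)\leq s\}$. For all $s>0$,
\[
\norm{\nabla^ju}_{S_D(s)}^2\lesssim s\,\eps_D^{3-2j}\calE_D,\qquad j\in\{0,1\}.
\]
For $s\leq cH_D$, this follows by integrating \eqref{eq:bd} over $1-Cs/H_D\leq t\leq1$. For larger $s$, it follows from the definition of $\calE_D$. A layer element $K\subset D$ lies in $S_D(\delta_K)$. Group these elements by the dyadic number $s$ with $s/2<\delta_K\leq s$. Each group contributes at most $C(\eps_D/s+\eps_D^3/s^3)\calE_D$ to \eqref{eq:layer}. The geometric sum over the nonempty groups is $\lesssim c_\star\calE_D$. Thus $\sum_{i\geq0}\tn{v_i}^2\lesssim c_\star\tn{v}^2$. \qed

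\section{Sharpness of the bounds}\label{sec:sharp}
We use the Chebyshev polynomials $T_n$ and the Korkin--Zolotarev inequality \cite{DL}: if $P$ has degree at most $m$ and coefficient $c_m$ at $s^m$, then
\begin{equation}\label{eq:kz}
\int_0^l|P(s)|\,\mathrm ds\geq4^{-m}l^{m+1}|c_m|\qquad(l>0).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}
Each region of (c) lies in a region of (b) with $\delta=h$. By \eqref{eq:overlap} and \eqref{eq:kappa}, case (c) therefore follows from case (b). We take $h=\max_Kh_K$ and $\eps=H/q$, and we set $\hat\delta=h/p^2$ in case (a) and $\hat\delta=\delta+h$ in case (b). We must show that $\kPA\gtrsim(\eps/\hat\delta)^3$.

\paragraph{The range $\eps\geq C_0(\hat\delta+h/p)$, with $C_0$ large}
Let $G$ be a coarse face between $D\subset\Om_1$ and $D'\subset\Om_2$, say. There is a ball $B(x_G,cH)\subset\overline{D\cup D'}$ centred on $G$. Let $G_0=G\cap B(x_G,cH/4)$, and take traces from $D$. We claim that every decomposition $v=\sum_{i\geq0}v_i$ satisfies
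\begin{equation}\label{eq:lb}
\norm{v-v_0}_{G_0}^2\lesssim\hat\delta^3\sum_{i\geq1}\tn{v_i}^2 .
\end{equation}
In case (a) this holds on all of $G$, by the penalty on $\jp{v_1}$.

In case (b), only $v_1$ and $v_2$ among the local functions can be nonzero near $G_0$. For almost every $x\in G_0$, consider the normal segment $I_x$ of length $2\hat\delta$ from $x$ into $D'$. The function $v_1$ vanishes near its far end. A volume count shows that $I_x$ meets $\lesssim\hat\delta/h$ fine faces. Integrating twice along $I_x$ gives
\[
|v_1(x)|^2\lesssim\hat\delta^3\int_{I_x}|\nabla^2v_1|^2+\frac{\hat\delta}{h}\sum\Big(\hat\delta^2|\jp{\nabla v_1}|^2+|\jp{v_1}|^2\Big),
\]
where the sum is over the intersections with faces, including $x$. Integration over $G_0$ gives $\norm{v_1}_{G_0}^2\lesssim\hat\delta^3\tn{v_1}^2$. The opposite segments give the same bound for $v_2$, which proves \eqref{eq:lb}.

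Traces on $G_0$ of functions in $\VH$ form a space of dimension at most $(q+1)^{d-1}$. Choose more than this many disjoint balls in $B(x_G,cH/4)$, centred on $G_0$ and of a common radius $\simeq\eps$. Place a rescaled copy of a fixed radial bump in each. Some nonzero linear combination $f$ of these bumps is $L^2(G_0)$-orthogonal to the coarse traces. By scaling, $\norm{f}_{G_0}^2\simeq\eps^3\norm{\nabla^2f}_\Om^2$.

Theorem~\ref{thm:coarse}, with the fine space in place of the coarse one, provides $v\in\Vh$ such that
\begin{equation}\label{eq:fine}
\tn{v}+\norm{f-v}_{h/p,\Om}\lesssim\norm{\nabla^2f}_\Om .
\end{equation}
For $p<k$, the jumps of $v$ are bounded here by applying \eqref{eq:trace} to $v-f$ and its gradient. By \eqref{eq:trace} with $s\simeq h/p$, we also have $\norm{f-v}_{G_0}^2\lesssim(h/p)^3\norm{\nabla^2f}_\Om^2$. For large $C_0$, it follows that $v\neq0$ and that $\norm{v-v_0}_{G_0}^2\gtrsim\eps^3\tn{v}^2$ for all $v_0\in\VH$. With \eqref{eq:lb} and \eqref{eq:kappa}, this proves the bound.

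\paragraph{The remaining range}
In case (b) we now have $c_\star\lesssim1$, and there is nothing to prove. In case (a) we have $H\simeq h$ and $q\simeq p$, and we must show that $\kPA\gtrsim p^3$. We may assume that $p$ is large and scale so that $h=1$.

Choose a coarse face $G\subset\Gamma$ and a fine face $F=\overline K\cap\overline{K'}\subset G$ with vertices $a_1,\dots,a_d$. Let $F_1$ be the side of $F$ opposite $a_1$. If $p=q$, choose $G$ subdivided, and label the vertices so that $F_1$ is shared with another fine face in $G$. On $F$, with barycentric coordinates $\lambda_i=\lambda_{a_i}$, put
\[
g=\lambda_1(1-\lambda_1)T_n(2\lambda_1-1),\qquad n=p-4d-2 .
\]
The bounds $|T_n'|\leq n^2$ and $\sqrt{1-t^2}\,|T_n'|\leq n$, and the identity $(1-t^2)T_n''=tT_n'-n^2T_n$, give $\norm{g}_{H^j(F)}\lesssim p^j$ for $j\leq2$. Hence $\norm{g}_{H^{3/2}(F)}^2\lesssim p^3$.

We lift $g$ by averaging, in the manner of \cite{BS}. Use coordinates $(x',x_d)$ with $F\subset\{x_d=0\}$, and let $(a',\tau)$ be the remaining vertex of $K$. Take a signed function $\psi\in C_c^\infty(F)$, with uniformly bounded derivatives of each order, such that $\int\psi=1$ and $\int\xi\psi(\xi)\,\mathrm d\xi=a'$. Define
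\[
Rg(x)=\int_Fg\big(x'+x_d(\xi-a')/\tau\big)\psi(\xi)\,\mathrm d\xi,\qquad x\in K .
\]
The argument of $g$ lies in $F$. The polynomial $Rg$ has degree at most $n+2$, trace $g$, and zero normal derivative on $F$. After a bounded extension of $g$ to $H^{3/2}(\R^{d-1})$, the Fourier transform of $Rg$ in $x'$ has the form $\hat g(\zeta)m(x_d\zeta)$, where $m$ is a Schwartz function. Plancherel's theorem then gives $\norm{Rg}_{H^2(K)}\lesssim\norm{g}_{H^{3/2}(F)}$. Define $Rg$ on $K'$ in the same way.

Let $b=\prod_{i=1}^d(\lambda_i^K\lambda_i^{K'})^2$, where the barycentric coordinates of $K$ and $K'$ are extended as affine functions. Let $v=bRg$ on $K\cup K'$ and $v=0$ elsewhere. Then $v\in\Vh\cap C^1(\overline\Om)\cap H^1_0(\Om)$, with $\tn{v}^2\lesssim p^3$ and $\norm{v}_G\lesssim1$.

Fix $v_0\in\VH$, and let $\gamma=\norm{v-v_0}_G$. Consider the rays $s\mapsto a_1+s(\xi-a_1)$, with $\xi$ in the middle half of $F_1$. If $d=2$ there is one ray, and $\mathrm d\xi$ is a point mass. Along each ray, for $0\leq s\leq1$, the function $v$ is a polynomial of degree $p$ whose leading coefficient has modulus $\gtrsim4^p$. Let $c(\xi)$ be the coefficient of $s^p$ in $v_0$. The surface measure is comparable to $s^{d-2}\,\mathrm ds\,\mathrm d\xi$, so \eqref{eq:kz}, applied to $s^{d-2}(v-v_0)$, gives
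\[
1\lesssim\gamma+4^{-p}\int|c(\xi)|\,\mathrm d\xi .
\]
If $q<p$, then $c(\xi)=0$. If $q=p$, shape regularity shows that the rays stay in $G$ for $0\leq s\leq l$, with a fixed $l>1$. Applying \eqref{eq:kz} to $s^{d-2}v_0$ on $[0,l]$ then gives
\[
4^{-p}\int|c(\xi)|\,\mathrm d\xi\lesssim l^{-p}\norm{v_0}_G\lesssim l^{-p}(1+\gamma).
\]
In both cases $\gamma\gtrsim1$ for large $p$. By \eqref{eq:lb} on $G$, every decomposition of $v$ satisfies $\sum_i\tn{v_i}^2\gtrsim p^6\gtrsim p^3\tn{v}^2$. \qed

\subsection{The hypotheses for degree robustness}\label{sec:limits}
\begin{remark}[Low coarse degrees]
In the simplicial case with all $q_D<k$, use $v_0=\sum_zL_z(z)\lambda_z$ in the proof of Theorem~\ref{thm:upper}. This function lies in $H^1_0(\Om)$ and satisfies \eqref{eq:coarse}, by the proof of \eqref{eq:v0}. The jumps of $\nabla u$ on coarse faces are bounded by \eqref{eq:bd}. The same proof therefore gives, for (b) and (c),
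\[
\kPA\lesssim c_\star+\max_D\max_{K\subset D}\frac{p_K^2H_D}{h_K}.
\]
For $q=1$ the last term cannot be omitted. Take (b) in the setting of Theorem~\ref{thm:lower}, with one coarse element per subdomain and $\delta=H$ small, so that $c_\star\simeq1$. Broken Poincar\'e--Friedrichs inequalities, as in \cite[\S3]{S}, give $\norm{v_i}_\Om\lesssim H^2\tn{v_i}$ for $i\geq1$. On the coarse mesh, where $\nabla^2v_0=0$, they give
\[
\norm{v_0}_\Om^2\lesssim\sum_G\big(H^{-1}\norm{\jp{\nabla v_0}}_G^2+H^{-3}\norm{\jp{v_0}}_G^2\big)\lesssim\frac{h}{p^2H}\tn{v_0}^2 .
\]
Testing \eqref{eq:kappa} with the approximation \eqref{eq:fine} of a fixed bump yields $\kPA\gtrsim\min(p^2H/h,H^{-4})$.
\end{remark}

\begin{remark}[Total degree on squares]
The bound for (b) fails for some of the spaces allowed in \cite{S}. Take a uniform square mesh of $(0,1)^2$, total degrees $p>q\geq5$, $\calT_H=\calT_h$, one element per subdomain, and $\delta=h$. Then $c_\star\simeq1$. Let $t\in[-1,1]$ be the local horizontal coordinate, and let $2^pc_K(v)$ be the coefficient of $t^p$ in $v|_K$. This coefficient is constant on $K$, and $c_K(v_0)=0$. By \eqref{eq:kz}, $\norm{\jp v}_F^2\gtrsim h\jp{c(v)}^2$ on horizontal faces. Each $v_i$, $i\geq1$, is supported on a bounded number of elements, so $\tn{v_i}^2\gtrsim p^6h^{-2}\sum_Kc_K(v_i)^2$.

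Let $v=(1-t^2)^2T_{p-4}(t)$ on one column of elements and $v=0$ elsewhere. Then $\sum_Kc_K(v)^2\simeq h^{-1}$ and $\tn{v}^2\lesssim p^4h^{-3}+p^6h^{-2}$. Hence $\kPA\gtrsim\min(p^2,h^{-1})$.
\end{remark}

\section{Conclusion}
Under the hypotheses of Theorems~\ref{thm:upper} and~\ref{thm:lower}, the condition number is governed by the cube of the ratio of two lengths: the coarse resolution $H/q$ and the effective overlap. Without overlap the latter is $h/p^2$, so the factor $p^6$ in \eqref{eq:old} is attained. On simplicial meshes, one layer of overlap or patch solves on the interfaces remove this factor. We have not determined the exact order for (b) and (c) when $q<k$, and we have not analysed them on tensor-product meshes or on meshes with hanging nodes.

\end{document}
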